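# Positively associated percolation on trees beyond finite-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köhler-Schindler and Sulser proved that a positively associated, finite-range dependent percolation on a tree percolates when its marginals $p$ exceed $p_c$. We replace finite-range dependence by a bound on two-point covariances alone: $\operatorname{Cov}(\omega_e,\omega_f)=O(p^{\alpha d(e,f)})$ for some $\alpha>4$. The statement is false for every $\alpha<1$. Within the class of trees with $p_c<p^2$, the critical exponent is exactly $1$. We also show that no polynomial rate of decay suffices, on any tree and at any density $p<1$.

## 1. Introduction

Let $T$ be an infinite, locally finite tree with root $o$. Write $\pi_p$ for Bernoulli bond percolation on $T$ and $p_c(T)$ for its critical probability. A random configuration $\omega\in\{0,1\}^{E(T)}$ is *associated* if $\operatorname{Cov}(f,g)\ge0$ for all bounded increasing functions $f,g$ of $\omega$. The distance $d(e,f)$ between two edges is the least distance between their endpoints.

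### Previous results

Lyons [6] proved that $p_c(T)=1/\operatorname{br}(T)$, where $\operatorname{br}$ is the branching number. His second moment criterion also covers quasi-independent models [5], in which multiplicative control of the correlations between entire paths is assumed.

Finite-range dependence alone does not preserve the Bernoulli threshold. For 1-independent models, marginals of at least $3/4$ are needed to force percolation (Balister and Bollobás [2]; see Mathieu and Temmel [8] for $k$-independent models).

For general associated models, the best result I know of is the following. Its proof uses a thinning idea of Tassion.

**Theorem** (Köhler-Schindler and Sulser [4, Theorem 1]). *Every associated, finite-range dependent model on $T$ with marginals $p>p_c(T)$ has an infinite cluster with positive probability.*

In [4, Section 6] they ask for an extension to associated models with sufficiently fast decay of correlations. We answer this question and determine how fast the decay must be.

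### New results

Let $p\in(0,1)$ and $\alpha>0$. Call $\omega$ a **$(p,\alpha)$-model** if it is associated and, for some $K<\infty$ and all edges $e,f$,
$$\mathbb P(\omega_e=1)\ge p,\qquad \operatorname{Cov}(\omega_e,\omega_f)\le K p^{\alpha\, d(e,f)}.$$
No invariance, Markov property or further mixing condition is assumed. An associated, finite-range dependent model with marginals $p$ is a $(p,\alpha)$-model for every $\alpha$. Hence Theorem A(i) contains the theorem above.

**Theorem A.** *Let $\omega$ be a $(p,\alpha)$-model on $T$.*

*(i) If $\alpha>4$ and $p>p_c(T)$, then $\mathbb P(o\leftrightarrow\infty)>0$.*

*(ii) If $\alpha>8$, there is $c=c(p,\alpha,K)>0$ such that $\mathbb P(o\leftrightarrow S)\ge c\,\pi_p(o\leftrightarrow S)$ for every vertex set $S$. In particular, $\mathbb P(o\leftrightarrow\infty)\ge c\,\pi_p(o\leftrightarrow\infty)$, including at $p=p_c(T)$.*

**Theorem B.** *Fix $p\in(0,1)$.*

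*(i) If $\alpha>1$ and $p_c(T)<p^2$, then every $(p,\alpha)$-model on $T$ has an infinite cluster almost surely.*

*(ii) If $\alpha<1$, there are bounded-degree trees with arbitrarily small $p_c$ that carry a $(p,\alpha)$-model with almost surely no infinite cluster.*

**Theorem C.** *For every $p<1$ and every $T$, there is an associated model on $T$ with marginals at least $p$, with*
$$\operatorname{Cov}(\omega_e,\omega_f)\le K\exp\!\big(-\tfrac1{24}\log^2(1+d(e,f))\big),$$
*and with almost surely no infinite cluster.*

Thus Theorem A(i) is optimal up to the value of the constant $4$. I do not determine the best constant over all trees, which lies in $[1,4]$.

The main tool is Lemma 1, which turns additive two-point bounds into multiplicative bounds for arbitrarily long paths. It is similar in spirit to Alexander's passage from weak mixing to ratio weak mixing [1], but association is the only structure it uses.

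## 2. Preliminaries

We write $|x|$ for the depth of $x$, $x\wedge y$ for the last common ancestor of $x$ and $y$, and $[z,x]$ for the edge set of the path from $z$ to $x$. For a finite edge set $I$, let $\omega_I=\prod_{e\in I}\omega_e$ and $P_I=\mathbb E\omega_I$. Put $q_x=P_{[o,x]}$. Constants $C$ may change from line to line.

A *flow* is a function $\theta\ge0$ on vertices whose value at each vertex is the sum of its values at the children. We use the following known results.

* **Flows** [6]. $p_c(T)$ is the infimum of those $\sigma$ for which there is a nonzero flow with $\theta(x)\le\sigma^{|x|}$ for all $x$.
* **Capacity** [7]. Let $S$ be a finite nonempty set of vertices, none an ancestor of another. Then some probability measure $\mu$ on $S$ satisfies $\pi_p(o\leftrightarrow S)\le 2\big/\sum_{x,y}\mu(x)\mu(y)p^{-|x\wedge y|}$.
* **Closure** [3]. Independent variables are associated. Association is preserved by independent products and by increasing maps.
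* **Pitt's theorem** [10]. A Gaussian vector with nonnegative covariances is associated.

For an associated model with marginals at least $p$,
$$P_{I'}\le p^{-|I\setminus I'|}P_I\qquad\text{for } I'\subset I. \tag{1}$$
We also use the comparison principle familiar from Newman [9]:
$$\operatorname{Cov}(X,F)\le\operatorname{Cov}(X,G)\quad\text{if $X$ and $G-F$ are increasing.} \tag{2}$$
For increasing $\{0,1\}$-valued functions $X,Y,Z$ we have
$$\operatorname{Cov}(X,YZ)\le \operatorname{Cov}(X,Y)+\operatorname{Cov}(X,Z), \tag{3}$$
$$\operatorname{Cov}(X,YZ)\le \operatorname{Cov}(X,Y)\,\mathbb EZ+\operatorname{Cov}(XY,Z). \tag{4}$$
Inequality (3) holds because $Y+Z-YZ$ is increasing. In (4), the right side minus the left side equals $\mathbb EX\cdot\operatorname{Cov}(Y,Z)\ge0$. Iterating (3) gives $\operatorname{Cov}(\omega_I,\omega_J)\le\sum_{e\in I,f\in J}\operatorname{Cov}(\omega_e,\omega_f)$.

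## 3. From covariances to ratio mixing

For $I,J\subset\mathbb Z$, write $I<_rJ$ if $j-i\ge r$ for all $i\in I$ and $j\in J$.

**Lemma 1.** *Let $(Y_i)$ be associated $\{0,1\}$-valued variables indexed by a finite subset of $\mathbb Z$. Suppose that $\mathbb EY_i\ge p$ and $\operatorname{Cov}(Y_i,Y_j)\le Kp^{\alpha|i-j|}$, where $\alpha>4$. Put $Y_I=\prod_{i\in I}Y_i$ and $P_I=\mathbb EY_I$. There is $C=C(p,\alpha,K)$ such that*
$$\operatorname{Cov}(Y_I,Y_J)\le Cp^{(\alpha-3)r}P_IP_J\qquad\text{whenever } I<_rJ,\ r\ge1.$$

*Proof.* Put $a=\alpha-2$ and $\tau=p^{a-2}<1$. Fix $r_0\ge1$ with $\tau^{r_0}\le p(1-\tau)^2/4$. The functions $u,v,w$ defined below vanish for large $r$, because the index set is finite. So all the suprema we take are finite.

**Step 1: a bound relative to one side.** Let
$$u(r)=\max_{I<_rJ}\frac{\operatorname{Cov}(Y_I,Y_J)}{P_J}.$$
Given nonempty sets $I<_rJ$, put $j=\min J$, $J'=J\setminus\{j\}$ and $J''=J\cap[j+2r,\infty)$. Since $Y_J=Y_{J'}\cdot Y_jY_{J''}$, inequalities (3) and (4) give
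$$\operatorname{Cov}(Y_I,Y_J)\le \operatorname{Cov}(Y_I,Y_{J'})+\operatorname{Cov}(Y_I,Y_j)P_{J''}+\operatorname{Cov}(Y_{I\cup\{j\}},Y_{J''}).$$
Here $I<_{r+1}J'$ and $I\cup\{j\}<_{2r}J''$. Also $\operatorname{Cov}(Y_I,Y_j)\le K'p^{\alpha r}$, where $K'=K/(1-p^\alpha)$. By (1),
$$u(r)\le p^{-1}u(r+1)+K'p^{ar}+p^{-2r}u(2r).$$
Therefore $U=\sup_{r\ge r_0}p^{-ar}u(r)$ satisfies $U\le(\tau+\tau^{r_0})U+K'$. It follows that $U\le C_1:=2K'/(1-\tau)$. Applying this also to the reflected sequence, we obtain
$$\operatorname{Cov}(Y_I,Y_J)\le C_1p^{ar}\min(P_I,P_J)\qquad(I<_rJ,\ r\ge r_0). \tag{5}$$

**Step 2: a bound relative to both sides.** For $I<_r\{j\}<_rJ$, set
$$\Gamma(I,j,J)=\mathbb E[Y_IY_jY_J]-P_I\,\mathbb EY_j\,P_J=\operatorname{Cov}(Y_I,Y_jY_J)+P_I\operatorname{Cov}(Y_j,Y_J).$$
Allowing $I$ and $J$ to be empty, define
$$v(r)=\max_{I<_rJ}\frac{\operatorname{Cov}(Y_I,Y_J)}{P_IP_J},\qquad w(r)=\max_{I<_r\{j\}<_rJ}\frac{\Gamma(I,j,J)}{P_IP_J}.$$
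Given nonempty $I<_rJ$, take $j=\min J$ and now $J''=J\cap[j+r,\infty)$. By (3),
$$\operatorname{Cov}(Y_I,Y_J)\le\operatorname{Cov}(Y_I,Y_{J\setminus\{j\}})+\Gamma(I,j,J'').$$
Together with (1), this gives
$$v(r)\le p^{-1}v(r+1)+p^{-r}w(r). \tag{6}$$

Next let $I<_r\{j\}<_rJ$ with $r\ge r_0$. Put $I'=I\setminus\{j-r\}$ and $J'=J\setminus\{j+r\}$. Apply (3) to $Y_jY_J=Y_J\cdot Y_jY_{J'}$, and (5) to $\operatorname{Cov}(Y_j,Y_J)$. This gives
$$\Gamma(I,j,J)\le\Gamma(I,j,J')+\big(v(2r)+C_1p^{ar}\big)P_IP_J.$$
By symmetry,
$$\Gamma(I,j,J')\le\Gamma(I',j,J')+\big(v(2r)+C_1p^{ar}\big)P_IP_{J'}.$$
Hence, by (1),
$$w(r)\le p^{-2}w(r+1)+2p^{-1}\big(v(2r)+C_1p^{ar}\big). \tag{7}$$

Let $V=\sup_{r\ge r_0}p^{-(a-1)r}v(r)$ and $W=\sup_{r\ge r_0}p^{-ar}w(r)$. Then (6) and (7) yield
$$V\le\tau V+W,\qquad W\le\tau W+2p^{-1}(\tau^{r_0}V+C_1).$$
By the choice of $r_0$, we get $V\le4C_1/(p(1-\tau)^2)$. This proves the lemma for $r\ge r_0$.

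For $1\le r<r_0$, let $J^*$ be $J$ with its first $r_0$ elements removed. Then
$$P_{I\cup J}\le P_{I\cup J^*}\le(1+V)P_IP_{J^*}\le(1+V)p^{-r_0}P_IP_J,$$
so it suffices to enlarge $C$. ∎

## 4. Proof of Theorem A

### Part (i)

The usual second moment method requires decoupling three paths that meet at a vertex. The following argument needs only two at a time.

Put $b=\alpha-3>1$ and fix $\sigma\in(p_c(T),p)$. For a small $\varepsilon\in(0,1)$ to be chosen, take a nonzero flow with $\theta(x)\le\varepsilon\sigma^{|x|}$. Since $q_x\ge p^{|x|}$,
$$m_x:=\theta(x)/q_x\le\varepsilon(\sigma/p)^{|x|}\le1.$$

Fix $n$. Mark each vertex $x$ of depth $n$ with probability $m_x$, independently of everything else. Let $N_z$ be the number of marked descendants of $z$ that are connected to $z$. For a descendant $x$ of $z$, association gives $q_x\ge q_zP_{[z,x]}$. Hence
$$\mathbb EN_z\le m_z,\qquad \mathbb EN_o=\theta(o).$$

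For $|z|<n$, let $B_z$ be the number of children $y$ of $z$ such that the edge $zy$ is open and $N_y>0$. Put $D_z=(B_z-1)_+$. Counting the leaves of the tree spanned by $o$ and the marked vertices connected to it gives
$$N_o-\mathbf 1_{\{N_o>0\}}=\sum_{|z|<n}\omega_{[o,z]}D_z. \tag{8}$$

We bound the expectation of each summand. First, $D_z$ is at most the number of pairs $x,x'$ counted by $N_z$ with $x\wedge x'=z$. Apply Lemma 1 along the path from $x$ to $x'$, with $Kp^{-\alpha}$ in place of $K$, and sum over pairs. This gives
$$\mathbb ED_z\le C(\mathbb EN_z)^2\le Cm_z^2.$$

Second, for fixed marks, $N_z-D_z$ is an increasing function of $\omega$. Indeed, adding one vertex to the set counted by $N_z$ raises $D_z$ by at most one. Let $I$ be $[o,z]$ with its last $k$ edges removed, so that $I$ is empty if $k\ge|z|$. Condition on the marks, apply (2), and apply Lemma 1 along each path $[o,x]$. Conditionally on the marks, we get
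$$\operatorname{Cov}(\omega_I,D_z)\le\operatorname{Cov}(\omega_I,N_z)\le Cp^{bk}P_I\,\mathbb EN_z.$$
Averaging over the marks and using $P_I\le p^{-k}q_z$,
$$\mathbb E[\omega_{[o,z]}D_z]\le\mathbb E[\omega_ID_z]\le Cp^{-k}q_zm_z\,(m_z+p^{bk}).$$
If $m_z>0$, take the least $k\ge0$ with $p^{bk}\le m_z$. Then $p^{-k}\le p^{-1}m_z^{-1/b}$, so
$$\mathbb E[\omega_{[o,z]}D_z]\le C\theta(z)\,m_z^{1-1/b}.$$
This bound also holds when $m_z=0$.

The flow through each level totals $\theta(o)$. Taking expectations in (8) therefore gives
$$\mathbb P(N_o>0)\ge\theta(o)\Big(1-C\varepsilon^{1-1/b}\sum_{j\ge0}(\sigma/p)^{j(1-1/b)}\Big).$$
Here $C$ depends only on $p,\alpha,K$. For small $\varepsilon$, the right side is at least $\theta(o)/2$ for every $n$. Hence $\mathbb P(o\leftrightarrow\infty)\ge\theta(o)/2>0$. ∎

### Part (ii)

Let $z=x\wedge y$. For $i\ge0$, let $Y_{-i}$ be the product of the states of the at most two edges of $[o,x]$ at distance $i$ from $z$. Let $Y_{i+1}$ be the state of the edge of $[z,y]$ at distance $i$ from $z$. These variables are associated, their means are at least $p^2$, and
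$$\operatorname{Cov}(Y_i,Y_j)\le4Kp^{-\alpha}(p^2)^{(\alpha/2)|i-j|}.$$
Since $\alpha/2>4$, Lemma 1 gives
$$\mathbb P(o\leftrightarrow x,\ o\leftrightarrow y)\le Cq_xP_{[z,y]}\le Cq_xq_y\,p^{-|x\wedge y|}.$$

By monotone convergence, and by keeping only minimal elements, we may assume that $S$ is as in the capacity theorem. Let $\mu$ be the measure that theorem provides, and put $X=\sum_{x\in S}\mu(x)\omega_{[o,x]}/q_x$. Then $\mathbb EX=1$ and $\mathbb EX^2\le2C/\pi_p(o\leftrightarrow S)$. The claim follows from $\mathbb P(X>0)\ge1/\mathbb EX^2$. For the last assertion, take $S$ to be level $n$ and let $n\to\infty$. ∎

## 5. Proof of Theorem B(i)

Choose $\sigma\in(p_c(T),p^2)$ and a flow with $\theta(o)=1$ and $\theta(x)\le C\sigma^{|x|}$. Write $y^-$ for the parent of $y$, and $\omega_y$ for the state of the edge $y^-y$. Let $V_n=\sum_{|y|=n}\theta(y)\omega_y$. Grouping pairs by the depth $j$ of their last common ancestor,
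$$\operatorname{Var}V_n\le C\sum_{j=0}^n\sigma^jp^{2\alpha(n-j)}\le C(n+1)\max(\sigma,p^{2\alpha})^n.$$
Since $\max(\sigma,p^{2\alpha})<p^2$, we have $\sum_np^{-n}\sqrt{\operatorname{Var}V_n}<\infty$.

Fix $m$. For $|y|\ge m$, let $S_y$ indicate that $y$ is connected to its ancestor at depth $m$. For $n\ge m$, set
$$W_n=p^{m-n}\sum_{|y|=n}\theta(y)S_y,$$
so that $W_m=1$.

Let $n>m$ and $h=\mathbf 1_{\{W_n<1\}}$. For $|y|=n$, the function $h(1-S_{y^-})$ is decreasing. Hence
$$\mathbb E[hS_{y^-}(\omega_y-p)]\ge\operatorname{Cov}(\omega_y,hS_{y^-})\ge\operatorname{Cov}(\omega_y,h).$$
This is a quantitative form of the complementation trick in [4, Lemma 1]. By concavity of $\min(\cdot,1)$,
$$\mathbb E\min(W_n,1)-\mathbb E\min(W_{n-1},1)\ge\mathbb E[h(W_n-W_{n-1})]\ge p^{m-n}\operatorname{Cov}(V_n,h)\ge-p^{-n}\sqrt{\operatorname{Var}V_n}.$$
Thus $\mathbb P(W_n>0)\ge1-\sum_{i>m}p^{-i}\sqrt{\operatorname{Var}V_i}$ for all $n\ge m$. Level $m$ is finite, so the same bound holds for the probability that it meets an infinite cluster. Let $m\to\infty$. ∎

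## 6. Approximate association

Both counterexamples start from a law that is almost associated and then repair it. In this section, all laws are on finite cubes $\{0,1\}^F$.

**Lemma 2 (repair).** *Let $\delta<1/2$. Suppose that for all increasing events $A,B$, with $a=M(A)$ and $b=M(B)$,*
$$\operatorname{Cov}_M(A,B)\ge-\delta\,[ab+(1-a)(1-b)].$$
*Then the mixture that gives weight $1-2\delta$ to $M$, and weight $\delta$ to each of the all-ones and all-zeros configurations, is associated.*

*Proof.* We may assume that $A$ and $B$ are neither empty nor the whole cube. Their covariance under the mixture is then
$$(1-2\delta)\big(\operatorname{Cov}_M(A,B)+\delta[ab+(1-a)(1-b)]\big)+\delta^2\ge0.\qquad∎$$

Call a law *$\delta$-associated* if $\operatorname{Cov}(f,g)\ge-\delta\sqrt{\operatorname{Var}f\operatorname{Var}g}$ for all increasing $f,g$. Such a law satisfies the inequality in Lemma 2, by AM–GM.

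The property is clearly preserved by increasing maps. It is also preserved, with the same $\delta$, by independent products. To see this, condition on the first factor and write $\bar f,\bar g$ for the conditional means and $\operatorname{Var}_2$ for the conditional variance. By Cauchy–Schwarz,
$$\operatorname{Cov}(f,g)\ge-\delta\Big(\mathbb E\sqrt{\operatorname{Var}_2f\operatorname{Var}_2g}+\sqrt{\operatorname{Var}\bar f\operatorname{Var}\bar g}\Big)\ge-\delta\sqrt{\operatorname{Var}f\operatorname{Var}g}.$$

**Lemma 3 (conditioning).** *Let $\mu$ be associated, and let $\Phi$ be an increasing event with $\mu(\Phi)\le\varepsilon$, where $0<\varepsilon<1$. Put $\nu=\mu(\cdot\mid\Phi^c)$. Then*
$$\operatorname{Cov}_\nu(u,v)\ge-\varepsilon\,\nu(u)\nu(v)\quad\text{for all decreasing }u,v\ge0, \tag{9}$$
*and $\nu$ is $7\varepsilon^{1/3}$-associated.*

*Proof.* For (9), apply association of $\mu$ to the decreasing functions $u\mathbf 1_{\Phi^c}$ and $v\mathbf 1_{\Phi^c}$.

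Now work under $\nu$. Let $f,g$ be increasing, with mean $0$ and variance $1$, and put $R=\varepsilon^{-1/3}$. Applying (9) to $(R-f)_+$ and $(R-g)_+$ gives
$$\operatorname{Cov}(\min(f,R),\min(g,R))\ge-\varepsilon(R+1)^2\ge-4\varepsilon^{1/3}.$$
Applying it to $\mathbf 1_{\{f\le R\}}$ and $g_-^2$ gives $\mathbb E[\mathbf 1_{\{f>R\}}g_-^2]\le R^{-2}+\varepsilon\le2\varepsilon^{2/3}$. By Cauchy–Schwarz,
$$\operatorname{Cov}((f-R)_+,g)\ge-\mathbb E[(f-R)_+g_-]\ge-\sqrt2\,\varepsilon^{1/3}.$$
Since $\mathbb E\min(f,R)\le0$, we have in the same way
$$\operatorname{Cov}(\min(f,R),(g-R)_+)\ge-\mathbb E[f_-(g-R)_+]\ge-\sqrt2\,\varepsilon^{1/3}.$$
These three covariances sum to $\operatorname{Cov}(f,g)$. ∎

## 7. Proof of Theorem B(ii)

Let $Q=\{0,1\}^L$, with top element $\mathbf 1$. We call the factors of $Q^N$ *blocks*.

**Proposition 4.** *Let $0<p<\lambda<1$. There are $w>0$ and $C<\infty$ such that, for all large $L$ and every $N$, some associated law on $Q^N$ has the following properties.*

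1. *Every bit has mean at least $p$.*
2. *Distinct bits have covariance at most $C\lambda^L$ within a block, and at most $C\lambda^{2L}$ across blocks.*
3. *With probability at least $w/2$, no block equals $\mathbf 1$.*

*Proof of Theorem B(ii), given Proposition 4.* Choose $\eta>0$ with $\alpha(1+2\eta)<1$, and put $\lambda=p^{\alpha(1+2\eta)}>p$.

Build $T$ in stages. Stage $k$ has $\lceil\eta L_k\rceil$ generations in which each vertex has $\Delta$ children, followed by $L_k$ generations in which each vertex has one child. Choose $L_k$ so large that the proposition applies and the unbranched paths of stage $k$ start at depth at most $2\eta L_k$. The equally split flow shows that $p_c(T)\le\Delta^{-\eta/(1+\eta)}$, which tends to $0$ as $\Delta\to\infty$.

Independently in each stage, apply Proposition 4 with the unbranched paths as blocks. Open all other edges. Edges in one block are within distance $L_k$, and edges in one stage are within distance $2(1+2\eta)L_k$. So this is a $(p,\alpha)$-model.

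Almost surely, infinitely many stages have no open crossing. An infinite cluster would cross all but finitely many stages, so there is none. ∎

The rest of this section proves Proposition 4. Put
$$\varepsilon=p^L,\qquad s_0=L^2\varepsilon,\qquad t=\lambda^L.$$
For large $L$ we have $s_0<t<L^{-2}$.

### 7.1 One block

Let $\nu$ be the Bernoulli($p$) law on $Q$ conditioned not to equal $\mathbf 1$. Let $\kappa$ be the uniform law on the $L$ points with exactly one zero.

Sample $\xi\sim\nu$. Obtain $\xi'\ge\xi$ by keeping one uniformly chosen zero of $\xi$ and changing the others to ones; then $\xi'\sim\kappa$. With an independent uniform variable $U\in[0,1]$, define for $0\le s\le t$
$$X_s=\begin{cases}\xi'&U\le s,\\ \xi&U>s,\end{cases}\qquad Y=\begin{cases}\mathbf 1&U\le t,\\ \xi&U>t.\end{cases}$$
Then $X_s$ is nondecreasing in $s$, $X_s\le Y$, and $X_s\ne\mathbf 1$.

**Lemma 5.** *There is $C_0=C_0(p)$ such that, for large $L$, all increasing $A,B\subset Q$ and all $s\in[s_0,t]$,*
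$$\operatorname{Cov}(\mathbf 1_A(Y),\mathbf 1_B(Y))\ge0,\qquad\operatorname{Cov}(\mathbf 1_A(X_s),\mathbf 1_B(Y))\ge0, \tag{10}$$
$$\operatorname{Cov}(\mathbf 1_A(X_s),\mathbf 1_B(X_s))\ge-\frac{C_0s}{L}\,(\kappa-\nu)(A\cup B). \tag{11}$$

*Proof.* Write $a=\nu(A)$ and $b=\nu(B)$. By (9),
$$\operatorname{Cov}_\nu(A,B)\ge-\varepsilon(1-a)(1-b). \tag{12}$$

We first show that every increasing $A$ satisfies
$$\kappa(A)-a\ge(1-\sqrt p)\,\kappa(A)(1-a),\qquad a\,\kappa(A^c)\le\frac CL\,\kappa(A)(1-a). \tag{13}$$
Both are immediate if $\kappa(A)=1$. They are also immediate if $\kappa(A)=0$, since then $a=0$. Otherwise $\kappa(A)=1-j/L$ with $1\le j\le L-1$. Every point of $A$ then has ones in $j$ specified positions, so $a\le p^j$.

For large $L$, convexity gives $p^{j/2}\le1-j/L$ on $[0,L-1]$. Hence $a\le\sqrt p\,\kappa(A)$, which proves the first inequality. For the second, use $a\kappa(A^c)\le jp^j/L$, $\kappa(A)\ge1/(j+1)$ and $1-a\ge1-p$.

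We may assume that $A$ and $B$ are nonempty. The two covariances in (10) equal
$$(1-t)\big[\operatorname{Cov}_\nu(A,B)+t(1-a)(1-b)\big]\quad\text{and}\quad(1-t)\big[\operatorname{Cov}_\nu(A,B)+s(\kappa(A)-a)(1-b)\big].$$
The first is nonnegative by (12). The second vanishes if $\kappa(A)=0$. Otherwise $\kappa(A)\ge1/L$, and it is nonnegative by (12), (13) and $s\ge L^2\varepsilon$.

For (11), we may assume $\kappa(A),\kappa(B)>0$. Otherwise the left side is zero, and the right side is nonpositive by (13). The left side equals
$$(1-s)\operatorname{Cov}_\nu(A,B)+s\,\mathbb E_\kappa[(\mathbf 1_A-a)(\mathbf 1_B-b)]-s^2(\kappa(A)-a)(\kappa(B)-b).$$
The first and third terms together are at least $-2sL^{-2}(1-a)(1-b)$. The middle expectation is at least $-(1-a)b\,\kappa(B^c)-(1-b)a\,\kappa(A^c)$. By (13) and $\kappa(A\cup B)\ge1/L$, the total is at least
$$-\frac{Cs}L\,\kappa(A\cup B)(1-a)(1-b).$$
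Finally, (12) gives $(1-a)(1-b)\le2(1-\nu(A\cup B))$. Now apply the first inequality of (13) to $A\cup B$. ∎

### 7.2 Many blocks

Fix $\beta\ge1$ with $(p/\lambda)^\beta<\lambda^2$. Let $S\in[0,t]$ be an independent random variable with $\mathbb P(S\le s)=(s/t)^\beta$. For large $L$, we have $\mathbb P(S<s_0)\le t^2$. Set
$$w=\min(1/2,\lambda^{2C_0\beta}).$$

From now on, $X_s,Y\in Q^N$ are built from $N$ independent triples $(\xi_k,\xi_k',U_k)$. Let $M$ be the mixture that gives weight $w$ to the law of $X_S$ and weight $1-w$ to the law of $Y$. We show that $M$ satisfies the hypothesis of Lemma 2 with $\delta=5t^2$.

Let $f,g$ be indicators of increasing subsets of $Q^N$. Put
$$a=M(f),\quad b=M(g),\quad e_0=ab+(1-a)(1-b),\quad m=\min(\mathbb Ef(Y),\mathbb Eg(Y)).$$
Then $m\le2\min(a,b)\le4e_0$.

**Interpolation.** Construct a second copy $\tilde X_s,\tilde Y$ by sharing each triple with probability $\rho$ and resampling it otherwise, independently over blocks. Define
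$$c(s,\rho)=\operatorname{Cov}(f(X_s),g(\tilde X_s)),\qquad c_1=\operatorname{Cov}(f(Y),g(Y)),$$
$$H(s,\rho)=\mathbb E\big[(f(Y)-f(X_s))(g(\tilde Y)-g(\tilde X_s))\big],$$
$$F(s)=\mathbb E[f(Y)-f(X_s)],\qquad G(s)=\mathbb E[g(Y)-g(X_s)],\qquad D=\mathbb E[F(S)G(S)].$$
The functions $c$ and $H$ are polynomials, with $|c|\le m$ and $0\le H\le m$. The functions $F,G,H$ are nonincreasing in $s$.

Consider any covariance between a function of the first copy and a function of the second. It vanishes at $\rho=0$. By the product rule, its $\rho$-derivative is a sum over blocks $k$. The $k$th term is the expected covariance of the two functions with respect to a shared $k$th triple, with all other triples frozen.

By (10), it follows that $0\le\operatorname{Cov}(f(Y),g(\tilde Y))\le c_1$. For $s\ge s_0$, it also follows that $\operatorname{Cov}(f(X_s),g(\tilde Y))$ and $\operatorname{Cov}(f(Y),g(\tilde X_s))$ are nonnegative. Expanding $H$, we get
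$$H(s,\rho)\le c(s,\rho)+c_1+F(s)G(s)\qquad(s\ge s_0). \tag{14}$$

**A differential inequality.** Let $A_k\subset Q$ be the section of $\{f=1\}$ obtained by freezing the blocks of $X_s$ other than $k$. Define $B_k$ in the same way from $g$ and $\tilde X_s$. By (11), for $s\ge s_0$,
$$\partial_\rho c\ge-\frac{C_0s}L\,\Sigma,\qquad\text{where }\ \Sigma=\sum_k\mathbb E\big[(\kappa-\nu)(A_k\cup B_k);\ A_k\ne\emptyset,\ B_k\neq\emptyset\big].$$

We claim that $-\partial_sH\ge\rho\Sigma$ for $s<t$. The product in the definition of $H$ is nonincreasing in $s$ for every outcome. When $s$ increases by $h$, block $k$ is shared and has $U_k\in(s,s+h]$ with probability $\rho h$. Two different blocks change with probability $O(h^2)$.

On the first of these events, $Y_k=\tilde Y_k=\mathbf 1$. If $A_k$ and $B_k$ are nonempty, this forces $f(Y)=g(\tilde Y)=1$. The product then falls from $\mathbf 1_{\{\xi_k\notin A_k\cup B_k\}}$ to $\mathbf 1_{\{\xi'_k\notin A_k\cup B_k\}}$, an expected drop of $(\kappa-\nu)(A_k\cup B_k)$. This proves the claim. Hence
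$$\partial_\rho c(s,\rho)\ge\frac{C_0}{L\rho}\,s\,\partial_sH(s,\rho)\qquad(s_0\le s<t). \tag{15}$$

**Integration.** Put
$$\Xi(\rho)=\mathbb E[c(S,\rho);S\ge s_0]+c_1+D+t^2m.$$
By (14), $\Xi(\rho)\ge\mathbb EH(S,\rho)\ge0$. Integration by parts gives $\mathbb E[-S\,\partial_sH(S,\rho)]\le\beta\,\mathbb EH(S,\rho)$. Since $\partial_sH\le0$ everywhere, (15) yields
$$\Xi'(\rho)\ge-\frac{C_0\beta}{L\rho}\,\Xi(\rho).$$
Integrating from $\rho=t^2$ to $\rho=1$,
$$\Xi(1)\ge t^{2C_0\beta/L}\,\Xi(t^2)\ge w\,\Xi(t^2).$$

In the Hoeffding decomposition, resampling multiplies each term of order $j$ by $\rho^j$. Therefore $|c(s,\rho)|\le\rho\,v(s)$, where $v(s)=\sqrt{\operatorname{Var}f(X_s)\operatorname{Var}g(X_s)}$. Thus $\Xi(t^2)\ge D-t^2\,\mathbb Ev(S)$. By Cauchy–Schwarz and the law of total variance,
$$w\,\mathbb Ev(S)\le\sqrt{a(1-a)b(1-b)}\le e_0.$$
Combining these bounds with $\mathbb E[c(S,1);S<s_0]\ge-t^2m$, we obtain
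$$\mathbb Ec(S,1)\ge-c_1-(1-w)D-2t^2m-t^2e_0. \tag{16}$$

The law of total covariance gives
$$\operatorname{Cov}_M(f,g)=w\,\mathbb Ec(S,1)+(1-w)c_1+wD-w^2\,\mathbb EF(S)\,\mathbb EG(S).$$
Since $F$ and $G$ are both nonincreasing, $\mathbb EF(S)\,\mathbb EG(S)\le D$. Using (16) and $w\le1/2$,
$$\operatorname{Cov}_M(f,g)\ge(1-2w)c_1-t^2(m+e_0)\ge-5t^2e_0.$$

**Conclusion.** Lemma 2 with $\delta=5t^2$ produces an associated law. It has property 3 for large $L$. Each bit has mean at least $p-\varepsilon+t(1-p)/2-2\delta$, which is at least $p$ for large $L$. This is property 1.

Outside the two repair atoms, condition on $S$ and on the choice between $X_S$ and $Y$. The blocks are then independent, and each has law within total variation distance $2t$ of Bernoulli($p$). So covariances within a block are $O(t)$. Across blocks, only the covariance of the conditional means contributes, and it is at most $4t^2+2\delta$. This is property 2, and Proposition 4 is proved. ∎

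## 8. Proof of Theorem C

Let $p'=(1+p)/2$, and let $G$ be a standard Gaussian variable. Choose $u$ with $\mathbb P(G>1-u)=p'$, and an integer $C_2$ with $C_2\,\mathbb P(G<-u-3)\ge2$. For a large integer $k$, put
$$h=C_2k,\qquad\varepsilon=e^{-\sqrt k},\qquad\delta=7e^{-k/6}.$$

**A finite construction.** On a finite rooted tree of height at most $h$, we define edge states together with *flags* at the vertices of depth $h$. Take independent standard Gaussians $G_e$ and an independent $\vartheta\sim N(0,1/k)$. For edges $e$ and $k$-element edge sets $I$, put
$$X_e=G_e+\vartheta,\qquad Z_I=\vartheta-\frac1k\sum_{e\in I}G_e.$$
All covariances in this Gaussian family are nonnegative. In particular, $\operatorname{Cov}(X_e,Z_I)=(1-\mathbf 1_{e\in I})/k$. Define two laws.

* Under $\mu_1$, an edge $e$ is open if $X_e>-u$. A vertex $y$ of depth $h$ is flagged if $Z_I>u+2$ for some $k$-subset $I$ of the path from the root to $y$.
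* Under $\mu_0$, an edge $e$ is open if $G_e+\min(\vartheta,-1)>-u$. There are no flags.

The law $\mu_1$ is associated by Pitt's theorem. The law $\mu_0$ is associated because it is an increasing image of independent variables. Moreover, $\mu_1$ stochastically dominates $\mu_0$. By the law of total covariance, $\mu=(1-\varepsilon)\mu_0+\varepsilon\mu_1$ is associated.

Let $\Phi$ be the increasing event that some flagged vertex is connected to the root. It is impossible under $\mu_0$. Under $\mu_1$, it implies that for some $I$,
$$2\vartheta=Z_I+\frac1k\sum_{e\in I}X_e>2.$$
So $\mu(\Phi)\le e^{-k/2}$. By Lemma 3, $\nu=\mu(\cdot\mid\Phi^c)$ is $\delta$-associated.

Under $\mu_1$, a vertex $y$ of depth $h$ is flagged whenever $\vartheta>-1$ and at least $k$ edges on its path have $G_e<-u-3$. This event has probability tending to $1$ as $k\to\infty$. Hence, for large $k$ and uniformly in the finite tree, $\nu$ has three properties:

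* no flagged vertex is connected to the root;
* each vertex of depth $h$ is flagged with probability at least $\varepsilon/2$;
* the law of the edge states is within total variation distance $\varepsilon+2e^{-k/2}\le2\varepsilon$ of Bernoulli($p'$).

**Stages.** Divide the levels of $T$ into consecutive stages indexed by $k=k_0,k_0+1,\dots$, with $k_0$ large. Stage $k$ consists of $J=\lceil k/\varepsilon\rceil$ layers of height $h$, followed by one final level of edges.

On each component of each layer, sample $\nu$ independently. Declare an edge of the final level open if and only if at least one of its $J$ ancestors at the bottoms of these layers is flagged. Such an edge is closed with probability at most $(1-\varepsilon/2)^J\le e^{-k/2}$.

No open path crosses the stage. Such a path would contain a flagged vertex together with the path to that vertex through its layer.

The law of the stage is an increasing image of a product of $\delta$-associated laws, so it is $\delta$-associated. Repair it by Lemma 2, and take different stages to be independent. The resulting model on $T$ is associated, and its marginals are at least $p$ when $k_0$ is large. Stage $k$ is crossed with probability at most $7e^{-k/6}$, so almost surely there is no infinite cluster.

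**Covariances.** Edges in different stages are independent. Within stage $k$, the repair changes covariances by $O(\delta)$.

Two distinct edges in the same component of a layer have covariance $O(e^{-\sqrt k})$. Their distance $d$ is at most $2h$, so $\log^2(1+d)\le\sqrt k$ for large $k$.

Any other two distinct edges of the stage have covariance $O(e^{-k/6})$. Stage $k$ ends at depth $O(k^3e^{\sqrt k})$, so their distance satisfies $\log^2(1+d)\le4k$ for large $k$.

In both cases the covariance is at most $K\exp(-\frac1{24}\log^2(1+d))$. ∎

**Remark.** In Theorems B(ii) and C, the marginals can be made exactly $p$ by independent thinning. Thinning preserves association and does not increase covariances between distinct edges.

## References

[1] K. S. Alexander, On weak mixing in lattice models, *Probab. Theory Related Fields* 110 (1998).

[2] P. Balister and B. Bollobás, Critical probabilities of 1-independent percolation models, *Combin. Probab. Comput.* 21 (2012).

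[3] J. D. Esary, F. Proschan and D. W. Walkup, Association of random variables, with applications, *Ann. Math. Statist.* 38 (1967).

[4] L. Köhler-Schindler and A. L. Sulser, Critical probabilities for positively associated, finite-range dependent percolation models, arXiv:2405.07345 (2024).

[5] R. Lyons, The Ising model and percolation on trees and tree-like graphs, *Comm. Math. Phys.* 125 (1989).

[6] R. Lyons, Random walks and percolation on trees, *Ann. Probab.* 18 (1990).

[7] R. Lyons, Random walks, capacity and percolation on trees, *Ann. Probab.* 20 (1992).

[8] P. Mathieu and C. Temmel, K-independent percolation on trees, *Stochastic Process. Appl.* 122 (2012).

[9] C. M. Newman, Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* 74 (1980).

[10] L. D. Pitt, Positively correlated normal variables are associated, *Ann. Probab.* 10 (1982).
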